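\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Spatio-Temporal Pricing from a Single Exchange Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ridesharing platform that replans whenever a driver declines a dispatch must make sure that no driver profits from forcing a new plan. Ma, Fang and Parkes proved that their \emph{Spatio-Temporal Pricing (STP) mechanism} achieves this. Accepting every dispatch is a subgame-perfect equilibrium, and its outcome after any history is efficient, envy-free, individually rational, budget balanced and in the core. We give a short, self-contained proof of the whole theorem. It rests on one inequality, which follows from counting drivers across a cut: moving a driver to a place cannot raise the value of an extra driver there. This inequality shows both that the prices clear the market and that replanning does not reward a deviation. The proof uses no linear programming, no shortest-path potentials, and no theorem of discrete convex analysis.
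\end{abstract}

\section{Introduction}

Drivers on a ridesharing platform are free to turn down a trip, to drive elsewhere, or to go home. A platform with an efficient plan for the next half hour must therefore price the trips so that drivers want to carry the plan out. It must also repair the plan when somebody does not.

The Spatio-Temporal Pricing (STP) mechanism of \citet{MFP} does both. It chooses a plan of maximum welfare, and computes how much welfare one more driver would add at each location and time. The price of a trip is its cost plus the drop in this marginal value from the start of the trip to its end. After any deviation, the computation is done afresh. An analysis of the mechanism has to settle two questions:
\begin{itemize}
\item (Market clearing) The marginal values come from separate optimization problems, one for each location and time. Why do the resulting prices all support the same plan?
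\item (Replanning) A driver who deviates changes the prices that she will face. Why can she never profit from the change?
\end{itemize}
The original proof treats the first question with linear programming duality and the second with discrete convex analysis. We show that one elementary inequality answers both.

\subsection{Our results}

We give a new proof of the main result of \citet{MFP}, their Theorem~2, with the same hypotheses and all of its conclusions.

\paragraph{The model.}
Time is discrete, the horizon is finite, and information is complete. Each rider wants one trip at one time. Drivers share the same costs, but may appear at different places and times. We keep the general travel times, trip costs, entry decisions and exit costs of the original model.

\paragraph{Main results.}
Let $W(\xi)$ be the optimal welfare when the vector $\xi$ counts the drivers at each location and time, and let $\chi_x$ stand for one driver at $x$. We first prove, in one paragraph, that
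\begin{equation}\label{eq:exchange}
W(\xi+\chi_x)+W(\xi+2\chi_y)\;\le\;W(\xi+\chi_x+\chi_y)+W(\xi+\chi_y),
\end{equation}
even if $\xi$ has negative entries. We then use this inequality twice. Adding or deleting a single trip in an optimal plan gives a flow whose supply may be negative at one point, and for this supply \eqref{eq:exchange} says that the price of the trip clears the market. When a driver sent to $x$ goes to $y$ instead, \eqref{eq:exchange} says that her new payoff is at most what an extra driver at $y$ would have been worth had she complied. The rest is a telescoping sum.

For comparison, the original proof sets up a path LP, a flow LP and their duals. It invokes total unimodularity, translates optimal solutions between the programs, identifies the marginal values with distances in a residual graph, and verifies two systems of complementary slackness conditions (Lemmas~2--4 and~7 there). It then chains three inequalities between marginal values in different economies, the last of which is quoted from the theory of $M^\natural$-concave functions. Our proof keeps this last inequality, proves it directly, and needs none of the LP or residual-graph steps. Appendix~\ref{app:proofs} contains the entire argument, and relies on no outside result.

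\subsection{Related Work}

The closest work is \citet{MFP}, whose proof is the only one of this theorem that we know of. The model, the mechanism, the flow network and the telescoping of a driver's earnings are theirs. So is the use of \eqref{eq:exchange} to control replanning. Our contribution is to see that the same inequality replaces the equilibrium half of their analysis, and that the bound which gives the core property also compares old prices with current marginal values.

Later papers study different models. \citet{CFT} allow random supply and demand, derive prices from the dual of a convex program, and obtain guarantees in a fluid limit and, approximately, in large markets. \citet{ZCZZ} maximize revenue, and show that no driver prefers another route under a fixed schedule of payments. Neither result gives the exact guarantee against a single driver who can move prices.

Inequality \eqref{eq:exchange} is not new. It is a special case of the $M^\natural$-concavity of optimal flow values \citep{Murota}, and we prove it by the standard device of shifting a path from one flow to another. Substitution results of this kind go back to \citet{Shapley} for assignments and \citet{GP} for flows. Our first use of the inequality is an instance of another known fact, that the exchange differences of an M-convex function obey a triangle inequality \citep{Murota}. In markets with gross substitutes, \citet{GS} identify the lowest equilibrium price of an object with the value of a second copy. The passage from prices to the core is classical; see \citet{SS}.

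\section{Preliminaries}\label{sec:model}

We recall the model of \citet{MFP}. There are times $0,1,\dots,T$ and finitely many locations, drivers and riders. Travel from $a$ to $b$ takes an integer number $\delta(a,b)\ge1$ of periods, with $\delta(a,a)=1$. A \emph{trip} is a triple $(a,b,t)$ with $t+\delta(a,b)\le T$. It costs the driver $c_{a,b,t}\ge0$, with or without a passenger. Costs and payments are counted when a trip starts.

Rider $j$ has value $v_j\ge0$ for one trip $(o_j,d_j,\tau_j)$, and no value for any other. Each driver becomes available at a given location and time, and is willing to work until $T$. Some drivers have already entered the platform. Each of the others, on becoming available, either enters and starts a trip or stays out for good at no cost. A driver who has entered may exit at time $t$ at a cost $\kappa_{T-t}\ge0$, where $\kappa_0=0$. Utilities are quasi-linear, and all these data are common knowledge.

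A \emph{dispatching} specifies for each driver whether she enters, her consecutive trips, the riders she carries and her exit. Each car carries at most one rider at a time, and each rider is carried at most once. Its \emph{welfare} is the total value of the riders served minus the total cost. A \emph{plan} is a dispatching together with payments.

\begin{example}\label{ex:run}
We borrow Example~3 of \citet{MFP}. There are two locations $A$ and $B$, all distances are $1$, all costs are $0$, and $T=2$. Drivers $1$ and $2$ are in the platform at time $0$, at $B$ and $A$ respectively. One rider values the trip $(B,B,1)$ at $8$. Three riders value the trip $(A,A,1)$ at $6$, $5$ and $4$. It is optimal for both drivers to stay where they are and serve the best rider there, for a welfare of $14$.
\end{example}

\section{Optimal Plans and Their Prices}

In this section we write dispatchings as flows, state the exchange inequality, and deduce that marginal values give market-clearing prices.

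\subsection{Flows}

The network has a sink $S$ and two nodes for each location $a$ and time $t$. The node $(a,t)$ is for drivers who have entered, and $(a,t)^\circ$ is for drivers who have yet to decide. We regard the time of $S$ as $+\infty$. Each edge $e$ has a value $v(e)$ and a cost $c(e)$, and is of one of two kinds.
\begin{itemize}
\item Rider $j$ has a \emph{rider edge} $e_j$ from $(o_j,\tau_j)$ to $(d_j,\tau_j+\delta(o_j,d_j))$, with value $v_j$, cost $c_{o_j,d_j,\tau_j}$ and capacity $1$.
\item The \emph{empty edges} have value $0$ and infinite capacity. They are $(a,t)\to(b,t+\delta(a,b))$ with cost $c_{a,b,t}$, for each trip; $(a,t)\to S$ with cost $\kappa_{T-t}$; and $(a,t)^\circ\to(a,t)$ and $(a,t)^\circ\to S$ with cost $0$.
\end{itemize}
The network is acyclic, and no edge goes back in time.

A \emph{flow} $f$ assigns to each edge a nonnegative integer not exceeding its capacity. Its \emph{welfare} is $\sum_e f(e)(v(e)-c(e))$. Its \emph{supply} is the vector of outflow minus inflow at the nodes other than $S$, and may have negative entries. Let $\chi_x$ be the unit vector at node $x$, with $\chi_S=0$. For an integer vector $\xi$, let $W(\xi)$ be the largest welfare of a flow with supply $\xi$, or $-\infty$ if there is none. By acyclicity there are only finitely many such flows.

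If $\xi\ge0$, then $W(\xi)$ is the optimal welfare of a dispatching with $\xi(x)$ drivers starting at each node $x$, and in particular is finite. Indeed, a dispatching gives each driver a path to $S$, and these paths add up to a flow. Conversely, a flow with supply $\xi$ splits into such paths: visit the nodes in topological order, and hand out the outgoing units to the drivers who start or arrive there.\footnote{The path $(a,t)^\circ\to(a,t)\to S$, which enters and exits at once, is not an option in the model. Replacing it by the edge $(a,t)^\circ\to S$ does not lower welfare.}

\begin{restatable}[Exchange]{lemma}{lemExchange}\label{lem:exchange}
For every integer vector $\xi$ and all nodes $x,y$,
\[
W(\xi+\chi_x)+W(\xi+2\chi_y)\;\le\;W(\xi+\chi_x+\chi_y)+W(\xi+\chi_y).
\]
\end{restatable}

The proof is in Appendix~\ref{app:exchange}. Of the two flows on the left, the second has two additional units at $y$, and the first can offset only one of them. So one unit can be traced from $y$ to the sink, and transferred from the second flow to the first.

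\subsection{Marginal Values and Prices}

Given $\xi\ge0$, define the \emph{marginal value} of a node $x$, and the \emph{price} of an edge $e$ from $x$ to $y$, by
\begin{equation}\label{eq:price}
\Phi(x)=W(\xi+\chi_x)-W(\xi),\qquad p(e)=\Phi(x)-\Phi(y)+c(e).
\end{equation}
Then $\Phi(S)=0$, and all edges of the same trip have the same price. Along any path $P$ from $x$ to $y$ the marginal values telescope:
\begin{equation}\label{eq:telescope}
\sum_{e\in P}\bigl(p(e)-c(e)\bigr)=\Phi(x)-\Phi(y).
\end{equation}

\begin{restatable}[Market Clearing]{lemma}{lemClearing}\label{lem:clearing}
Let $f$ be any optimal flow with supply $\xi\ge0$. Then $p(e)\ge v(e)$ if $f(e)$ is below capacity, and $p(e)\le v(e)$ if $f(e)>0$. In particular, every empty edge has a nonnegative price, and every empty edge used by $f$ has price zero.
\end{restatable}

The proof, in Appendix~\ref{app:clearing}, changes $f$ by one unit on the single edge $e$ and applies Lemma~\ref{lem:exchange}. Since negative supplies are allowed, the changed flow does not have to be repaired into a dispatching.

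\addtocounter{example}{-1}
\begin{example}[Continued]
An extra driver anywhere at time $0$ or $1$ allows the rider with value $5$ to be served. Hence $\Phi=5$ at these times, and $\Phi=0$ at time $2$. The empty trips at time $0$ have price $0$. The trips at time $1$ have price $5$, which separates the riders who are served from those who are not.
\end{example}

\section{The Spatio-Temporal Pricing Mechanism}

We now describe the game among the drivers, define the mechanism, and state the theorem.

\subsection{The Dynamic Game}

At each time $t<T$, the mechanism dispatches every available driver to carry a rider, to relocate, or to leave (that is, to exit or stay out). The drivers then act simultaneously. Each may follow her dispatch, or \emph{deviate} by choosing some other action that carries no rider: relocating, which includes waiting, or leaving. A driver who deviates is neither paid nor charged in that period, and a rider pays only if she is picked up. Drivers who are not available have no choice to make, and count as following. A \emph{history} $h_t$ lists all actions before time $t$. We write $\sigma^*$ for the strategy profile in which everyone always follows.

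The \emph{position} of a driver at $h_t$ is the node at which she is now, or will next be, available. It is $S$ if she has left. Let $\xi(h_t)$ be the sum of $\chi_n$ over the drivers' positions $n$. The \emph{remaining economy} at $h_t$ consists of the drivers at these positions and the riders $R_t=\{j:\tau_j\ge t\}$. Drivers who start at times $t$ or later cannot reach an earlier edge. The optimal welfare of the remaining economy is therefore $W(\xi(h_t))$, and it becomes $W(\xi(h_t)+\chi_y)$ with an extra driver at a node $y$ of time at least $t$. Thus one function $W$ serves for the whole game.

\begin{definition}[Properties of a mechanism]
A mechanism is \emph{temporally consistent} if its plan after a deviation is the one it would choose if the remaining economy were the initial one. It is \emph{subgame-perfect incentive compatible} if, from every history onward, no driver gains by any strategy when the others play $\sigma^*$.
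\end{definition}

\begin{definition}[Properties of an outcome]
An outcome of an economy is
\begin{itemize}
\item \emph{strictly budget balanced} if riders pay in total exactly what drivers receive;
\item \emph{individually rational} for riders if no rider has negative utility, and for drivers if no driver who has yet to enter has negative utility;
\item \emph{envy-free} if drivers with the same position have the same utility, and no rider prefers the outcome of another rider who requests the same trip;
\item \emph{in the core} if no coalition of drivers and riders has a plan of its own, without outside subsidy, that makes all members weakly better off and one strictly so.
\end{itemize}
\end{definition}

\subsection{The Mechanism and the Main Theorem}

\begin{definition}[STP mechanism]\label{def:stp}
At time $0$, and immediately after each period in which some driver deviates, the \emph{STP mechanism} chooses a welfare-optimal dispatching of the remaining economy, by a fixed rule. It computes $\Phi$ and $p$ from \eqref{eq:price} with $\xi=\xi(h_t)$. This plan stays \emph{in force} until the next deviation. When a driver carries rider $j$ as dispatched, the rider pays $p(e_j)$ and the driver receives $p(e_j)$. There are no other payments.
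\end{definition}

\begin{restatable}[Ma, Fang and Parkes]{theorem}{thmMain}\label{thm:main}
The STP mechanism is temporally consistent and subgame-perfect incentive compatible. Whatever the drivers do, it is strictly budget balanced and individually rational for riders. After every history, the outcome of $\sigma^*$ in the remaining economy is welfare-optimal, in the core, envy-free, and individually rational for drivers.
\end{restatable}

The plan in force may be several periods old, and its marginal values need not be those of the remaining economy. The next lemma shows that they still give the drivers' payoffs, and that they bound the current marginal values from above.

\begin{restatable}[Continuation Payoffs]{lemma}{lemPayoffs}\label{lem:payoffs}
Fix a history $h_t$. Let $\Phi$ and $p$ belong to the plan in force, and put $u_j=\max\{v_j-p(e_j),0\}$.
\begin{enumerate}[(i)]
\item Under $\sigma^*$, a driver with position $n$ gets utility $\Phi(n)$ from time $t$ onward, and each rider $j\in R_t$ gets utility $u_j$.
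\item A dispatching of drivers from arbitrary nodes $n_1,\dots,n_k$ that serves only riders in a set $R'$ has welfare at most $\sum_{l=1}^k\Phi(n_l)+\sum_{j\in R'}u_j$.
\item The outcome of $\sigma^*$ is welfare-optimal in the remaining economy. Moreover, every node $y$ of time at least $t$ satisfies $W(\xi(h_t)+\chi_y)-W(\xi(h_t))\le\Phi(y)$.
\end{enumerate}
\end{restatable}

The lemma follows from \eqref{eq:telescope} and Lemma~\ref{lem:clearing}; see Appendix~\ref{app:payoffs}. Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}, and its main step is one line. Suppose that a driver sent to $x$ goes to $y$, while the other drivers comply and reach positions with supply $\eta$. Her payoff under the new plan is
\begin{equation}\label{eq:chain}
W(\eta+2\chi_y)-W(\eta+\chi_y)\;\le\;W(\eta+\chi_x+\chi_y)-W(\eta+\chi_x)\;\le\;\Phi(y),
\end{equation}
by Lemma~\ref{lem:exchange} and Lemma~\ref{lem:payoffs}(iii). Reaching $y$ is thus worth no more after replanning than at the old prices, and at the old prices the detour does not pay.

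\addtocounter{example}{-1}
\begin{example}[Continued]
Suppose that driver $1$ goes to $y=(A,1)$ instead of $x=(B,1)$. Then $\eta=\chi_{(A,1)}$, and \eqref{eq:chain} reads $15-11\le19-14\le5$. She earns $4$, where following would have earned her $5$.
\end{example}

\section{Concluding Remarks}

We have derived both the equilibrium properties and the incentive properties of the STP mechanism from the exchange inequality. Lemmas~\ref{lem:exchange} and~\ref{lem:clearing} use little about the model beyond the fact that drivers are interchangeable units of flow in an acyclic network.

\paragraph{Integrality.}
\citet{MFP} describe the dispatching in Definition~\ref{def:stp} as an integral optimum of a linear relaxation. Any such optimum is welfare-optimal, so Theorem~\ref{thm:main} covers it. That one exists also follows from our argument. In the relaxation, drivers mix over paths, rider $j$ is served to an extent $z_j\in[0,1]$, and the total extent served on a trip is at most the expected number of drivers taking it. We have $\sum_jz_jv_j\le\sum_ju_j+\sum_jz_jp(e_j)$. As prices are nonnegative, the last sum is at most the expected total price of the drivers' paths. Subtracting expected costs and using \eqref{eq:telescope}, fractional welfare is at most $\sum_ju_j+\sum_i\Phi(n_i)$, where $n_i$ is the position of driver $i$. By Lemma~\ref{lem:payoffs}(i), an optimal dispatching attains this bound.

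\paragraph{Other results.}
The original paper also proves that competitive equilibrium payoffs of drivers form a lattice, that every budget-balanced core outcome can be priced, and that the mechanism's properties cannot be had in dominant strategies. These statements are not part of the main theorem, and we neither use nor reprove them.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:exchange}}\label{app:exchange}

\lemExchange*

\begin{proof}
We may assume that the left side is finite. Let $f$ and $g$ be optimal flows with supplies $\xi+\chi_x$ and $\xi+2\chi_y$. Draw an arrow along each edge with $g(e)>f(e)$, and against each edge with $g(e)<f(e)$. Let $U$ be the set of nodes reachable from $y$ by arrows, including $y$. No arrow leaves $U$, so $g\le f$ on the edges leaving $U$ and $g\ge f$ on the edges entering it. The net outflow from $U$ is therefore no larger under $g$ than under $f$. If $S\notin U$, however, this net outflow is $\sum_{n\in U}\xi(n)+2$ under $g$ and at most $\sum_{n\in U}\xi(n)+1$ under $f$. Hence $S\in U$. Take a simple path of arrows from $y$ to $S$. Let $q$ equal $+1$ on the edges it traverses forward, $-1$ on those it traverses backward, and $0$ elsewhere. On every edge, $f+q$ and $g-q$ lie between $f$ and $g$, so both are flows. Their supplies are $\xi+\chi_x+\chi_y$ and $\xi+\chi_y$, and their total welfare equals that of $f$ and $g$.
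\end{proof}

\subsection{Proof of Lemma~\ref{lem:clearing}}\label{app:clearing}

\lemClearing*

\begin{proof}
Lemma~\ref{lem:exchange}, with $\xi-\chi_y$ in place of $\xi$, gives for all nodes $x,y$
\begin{equation}\label{eq:move}
W(\xi+\chi_x-\chi_y)-W(\xi)\;\le\;W(\xi+\chi_x)-W(\xi+\chi_y)\;=\;\Phi(x)-\Phi(y).
\end{equation}
Let $e$ go from $x$ to $y$. If $f(e)$ is below capacity, adding one unit on $e$ yields a flow with supply $\xi+\chi_x-\chi_y$ and welfare $W(\xi)+v(e)-c(e)$. By \eqref{eq:move}, $v(e)-c(e)\le\Phi(x)-\Phi(y)$, that is, $v(e)\le p(e)$. If $f(e)>0$, removing one unit yields a flow with supply $\xi+\chi_y-\chi_x$ and welfare $W(\xi)-v(e)+c(e)$. By \eqref{eq:move} with $x$ and $y$ interchanged, $v(e)\ge p(e)$. The last assertion holds because an empty edge has value $0$ and is always below capacity.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:payoffs}}\label{app:payoffs}

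\lemPayoffs*

\begin{proof}
(i) The paths of the plan in force form an optimal flow $f$ for the supply at which $\Phi$ was computed, so Lemma~\ref{lem:clearing} applies. Nobody has deviated since then, so under $\sigma^*$ a driver at $n$ completes her planned path from $n$ to $S$. She receives $p(e)$ on every edge of it, since the empty edges, on which she is unpaid, have price zero. By \eqref{eq:telescope} her utility is $\Phi(n)$. A rider $j\in R_t$ with $f(e_j)=1$ is served at the price $p(e_j)\le v_j$. One with $f(e_j)=0$ is not served, and has $p(e_j)\ge v_j$. Either way she gets $u_j$.

(ii) By \eqref{eq:telescope}, a path $P$ from $n$ to $S$ has welfare $\Phi(n)+\sum_{e\in P}(v(e)-p(e))$. An empty edge contributes at most $0$ to this sum, and $e_j$ contributes at most $u_j$. Now add over the drivers, using that each $e_j$ occurs at most once and that $u_j\ge0$.

(iii) Let $V=\sum_i\Phi(n_i)+\sum_{j\in R_t}u_j$, where $n_i$ is the position of driver $i$. Payments cancel, so by (i) the outcome of $\sigma^*$ has welfare $V$. Drivers who start at times $t$ or later can serve only riders in $R_t$. So (ii) gives $W(\xi(h_t))\le V$, whence $W(\xi(h_t))=V$. With one more driver at $y$, (ii) gives $W(\xi(h_t)+\chi_y)\le V+\Phi(y)$.
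\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\thmMain*

\begin{proof}
\emph{Step 1: Incentives.}
Fix a driver, and let all the others play $\sigma^*$. Consider a history $h_t$ at which her position is $n$ and the plan in force has marginal values $\Phi$. By Lemma~\ref{lem:payoffs}(i), always following gives her $\Phi(n)$ from time $t$ onward. We show by backward induction on $t$, for all histories at once, that no strategy gives her more. At $t=T$ there is nothing to choose.

Let $t<T$. If she follows at time $t$, then by induction she can do no better than to keep following, and so gets at most $\Phi(n)$. Let $h_{t+1}$ be the history reached in this case, $x$ her position there, and $\eta$ the supply of the other drivers there. Then $\xi(h_{t+1})=\eta+\chi_x$, and $\Phi$ is still in force at $h_{t+1}$.

If instead she deviates, she moves unpaid along empty edges, at some total cost $C$, to a node $y$ of time at least $t+1$. (Either of $x$ and $y$ may be $S$.) Empty edges have nonnegative prices, so \eqref{eq:telescope} gives $\Phi(y)-C\le\Phi(n)$. The mechanism now replans with supply $\eta+\chi_y$. By induction, her utility from time $t+1$ onward is at most the new marginal value of $y$, namely
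\[
W(\eta+2\chi_y)-W(\eta+\chi_y)\;\le\;W(\eta+\chi_x+\chi_y)-W(\eta+\chi_x)\;\le\;\Phi(y).
\]
The first inequality is Lemma~\ref{lem:exchange}, and the second is Lemma~\ref{lem:payoffs}(iii) at $h_{t+1}$. Her utility from time $t$ onward is therefore at most $\Phi(y)-C\le\Phi(n)$.

\medskip\noindent
\emph{Step 2: Properties under arbitrary play.}
Temporal consistency holds by Definition~\ref{def:stp}. Every payment is a transfer of $p(e_j)$ from a rider $j$ to the driver who carries her under the plan in force. This gives strict budget balance. For such a rider $p(e_j)\le v_j$ by Lemma~\ref{lem:clearing}, which gives individual rationality for riders.

\medskip\noindent
\emph{Step 3: Properties of the equilibrium outcome.}
Fix a history and apply Lemma~\ref{lem:payoffs}. Welfare-optimality is part~(iii). Under a plan of its own, the total utility of a coalition is at most the welfare of that plan. By (ii) and (i), this is at most the total utility of its members under $\sigma^*$, so the outcome is in the core. By (i), drivers with the same position have the same utility. Rider $j$ values the outcome of another rider with the same trip at $v_j-p(e_j)$ or $0$, and neither exceeds $u_j$. So the outcome is envy-free. Finally, a driver who has yet to enter has a position $n$ joined to $S$ by an empty edge of cost $0$. Her utility $\Phi(n)$ is the price of this edge, which is nonnegative by Lemma~\ref{lem:clearing}.
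\end{proof}

\end{document}
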